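# Painlevé Property and Uniqueness of the Burgers-Type System of Foursov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foursov's pair of coupled Burgers-type equations is known to pass the Painlevé test. We study all truly coupled polynomial extensions of a nonlinear scalar equation that have the same scaling and sign symmetries, with any number of components and arbitrary nonzero diffusion coefficients. We prove that the Painlevé property itself holds for exactly two types of such systems: a multicomponent Foursov family and a disguised pair of independent Burgers equations. For both types, every local solution extends, in suitable variables, meromorphically to all complex values of $x$.

## 1 Introduction

The Burgers-type system

$$
\begin{aligned}
w_t&=w_{xx}+8ww_x+(2-4\alpha)zz_x,\\
z_t&=(1-2\alpha)z_{xx}-4\alpha zw_x+(4-8\alpha)wz_x-(4+8\alpha)w^2z-(2-4\alpha)z^3
\end{aligned}\tag{1}
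$$

arose in Foursov's search for systems with higher symmetries [1]. Tsuchida and Wolf [2] found its vector version and its linearization, and Sergyeyev [3] constructed infinitely many local symmetries. Sakovich [4] showed that for $\alpha\ne1/2$ it passes the Painlevé test [5] in the variables $w$ and $z^2$, and recovered the linearization by truncation. That result concerns formal expansions for one given system. The surrounding classes have been classified by their symmetries [1, 2, 6, 7], as have two-component analogues of odd order [8]. We know of no Painlevé classification of the class containing (1).

Here we give such a classification for the $(N+1)$-component systems

$$
\begin{aligned}
w_t&=w_{xx}+2aww_x+bw^3+\sum_j\big(2c_jz_jz_{j,x}+d_jwz_j^2\big),\\
z_{i,t}&=k_i(z_{i,xx}-2\gamma_iwz_{i,x})+\Big(q_iw_x+r_iw^2+\sum_je_{ij}z_j^2\Big)z_i,\qquad i=1,\dots,N,
\end{aligned}\tag{2}
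$$

with complex coefficients. They contain every polynomial term allowed by the scaling symmetry of (1) and by the separate sign changes $z_i\to-z_i$. We assume, for all $i$, that

$$
k_i\ne0,\qquad(a,b)\ne(0,0),\qquad(c_i,d_i)\ne(0,0),\qquad(\gamma_i,q_i,r_i)\ne(0,0,0).\tag{3}
$$

Thus every equation has second order, the reduction $z=0$ is nonlinear, and $w$ and $z_i$ enter each other's equations.

We use the Painlevé property in the sense of single-valuedness (cf. [9]): whenever a germ of a holomorphic solution can be continued along a closed path in a line $t=\mathrm{const}$, the germs $w$ and $z_i^2$ return to themselves.

**Theorem.** *For a system (2) satisfying (3), the following are equivalent.*

**(A)** *The system has the Painlevé property.*

**(B)** *After a rescaling of the unknowns, it is either*

$$
\begin{aligned}
w_t&=w_{xx}+2ww_x+2\sum_jz_jz_{j,x},\\
z_{i,t}&=k_i(z_{i,xx}+wz_{i,x})+\Big(\frac{k_i-1}2w_x+\frac{k_i-2}4w^2-\frac12\sum_jz_j^2\Big)z_i
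\end{aligned}\tag{4}
$$

*with arbitrary nonzero $k_1,\dots,k_N$, or, for $N=1$ only,*

$$
w_t=w_{xx}+2ww_x+2zz_x,\qquad z_t=z_{xx}+2(wz)_x.\tag{5}
$$

**(C)** *For every solution holomorphic in a bidisc $X\times T\subset\mathbb C_x\times\mathbb C_t$, the functions $w$ and $z_i^2$ extend meromorphically to $\mathbb C\times T$.*

For $N=1$, the system (4) is a rescaling of (1), with $k_1=1-2\alpha$, while (5) splits into Burgers equations for $w\pm z$. So Foursov's system has the global Painlevé property, and it is the only two-component system of the class that has this property and does not split. For equal $k_i$, (4) is the vector system of [2].

Section 2 proves (A)⇒(B), with no assumption on leading exponents, positions of resonances or the existence of a generic branch. Section 3 proves (B)⇒(C). The implication (C)⇒(A) is immediate. Section 4 discusses the scope of the result.

## 2 Singularity analysis

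Assume (A), and write $u$ for the vector of unknowns. Monodromy will refer to the circle $|x|=1$. We perturb exact singular solutions, following the idea of the perturbative Painlevé test [10].

### 2.1 Three lemmas

**Lemma 1.** *Suppose a solution continues along a path in the line $t=t_0$, and deform its Cauchy data on $x=x_0$ holomorphically. For small values of the parameters, the deformed solution continues along the same path and is holomorphic in the parameters.*

*Proof.* The system can be solved for $u_{xx}$. By the Cauchy–Kovalevskaya theorem, there is $h>0$ such that all sufficiently small data on $x=0$, $|t|<1$ give solutions in $|x|,|t|<h$, holomorphic in parameters. By scaling, data bounded by a fixed constant in a $t$-disc of radius $R$ give, for every small $\epsilon$, a solution for $|x|<h\sqrt\epsilon$ in the disc of radius $R-\epsilon$. With $\epsilon=R/(2n)$, $n$ such steps cover a length of order $\sqrt n$. Fix $n$ so that they cover the path. For small parameters the bound persists at each step, by continuity. ∎

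If we perturb a single-valued solution, the monodromy is $z_i\to\pm z_i$. The sign does not depend on the parameters, and it is $+$ if the unperturbed $z_i$ is not identically zero. Hence all terms in the perturbation series of $w$ are single-valued. The linearized equations have monodromy $I$, except that the equation for a vanishing component may have monodromy $-I$.

A term of the series that has zero Cauchy data and solves $f_t=Lf+e^{\lambda t}F(x)$, with $L$ independent of $t$, is $e^{\lambda t}$ times a function of $x$. If it is single-valued, integration by parts gives

$$
\operatorname{Res}(gF)=0\quad\text{for every single-valued }g\text{ with }L^*g=\lambda g.\tag{6}
$$

A *balance* is a solution $u_0/x$ with constant $u_0$. Its *resonances* are the exponents $\rho$ of its stationary linear perturbations $x^{\rho-1}$. The next lemma collects standard facts.

**Lemma 2.** *An isolated balance is a simple solution of the algebraic equations for $u_0$. If no $z$-component of a balance vanishes, its resonances are integers, and there are travelling waves $u(x+vt)$ with*

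$$
u(x)=u_0/x+vu_1+O(v^2).\tag{7}
$$

*Here $u_1$ can be any constant vector satisfying the equations at order $v$, and such a vector exists.*

*Proof.* In the variables $(xu,x^2u')$ and the time $\log x$, the stationary system is autonomous, and a balance is an equilibrium. By (A), the flow near it has period $4\pi i$, so averaging over the period linearizes it. An isolated equilibrium is therefore nondegenerate. If no $z$-component vanishes, the period is $2\pi i$, so the eigenvalues, which are the resonances, are integers.

The first correction in $v$ is single-valued and solves an Euler system with right-hand side $-u_0/x^2$. Its constant Laurent term solves the same system. Any solution of that system is realized by a choice of initial data. ∎

The last lemma uses the link between trivial monodromy and elementary eigenfunctions known from [11, 12]. Consider

$$
Df''+Mf'+Rf=\lambda f,\qquad M=\frac{M_0}x+vM_1+O(v^2),\quad R=\frac{R_0}{x^2}+\frac{vR_1}x+O(v^2),\tag{8}
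$$

where $\lambda\neq0$, the matrices $D,M_j,R_j$ are constant, and $D$ is diagonal and invertible. Fix an eigenvalue $\delta$ of $D$ and put $\mu=\sqrt{\lambda/\delta}$.

**Lemma 3.** *Suppose (8) has monodromy $\pm I$ for all small $v$.*

*(i) The eigenvalues of the diagonal block of $-M_0/(2\delta)$ corresponding to $\delta$ lie in $\mathbb Z$ for the sign $+$, and in $\mathbb Z+\frac12$ for the sign $-$.*

*(ii) The sum of the roots $\xi$ near $\mu$ of $\det(D\xi^2+M\xi+R-\lambda)=0$, expanded in $v$ and $1/x$, has no term $v/x$.*

*Proof.* Write (8) as a first-order system $\Phi'=\mathcal A\Phi$. At $v=0$ it is singular only at $0$ and $\infty$. At infinity it has Poincaré rank one, with diagonalizable leading matrix $\mathcal A_0$.

We use the classical theory of this situation [13, 14]. There is a formal solution $\hat H(x)x^\Lambda e^{\mathcal A_0x}$, with $\Lambda$ block diagonal with respect to the eigenspaces of $\mathcal A_0$. The monodromy is conjugate to $e^{2\pi i\Lambda}S_+S_-$, where $S_\pm$ are unipotent and block triangular of opposite types. If $S_\pm=I$, then $\hat H$ converges.

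The block Gauss decomposition is unique, so $S_\pm=I$ and $e^{2\pi i\Lambda}=\pm I$. Modulo integers, the eigenvalues of the $\mu$-block of $\Lambda$ are those in (i). This proves (i).

Let $P_0$ be the spectral projector of $\mathcal A_0$ for $\mu$. Then $P=\hat HP_0\hat H^{-1}$ is holomorphic at infinity and satisfies $P'=[\mathcal A,P]$. It therefore agrees with the corresponding spectral projector of $\mathcal A(x)$ up to $O(x^{-2})$. Constancy of the monodromy gives $\oint\Phi^{-1}(\partial_v\mathcal A)\Phi\,dx=0$, and hence $\oint\operatorname{tr}(P\,\partial_v\mathcal A)\,dx=0$. Up to $O(x^{-2})$, this integrand is the $v$-derivative of the sum of roots in (ii). ∎

For a scalar equation, (ii) reads

$$
M_0M_1=2\delta R_1.\tag{9}
$$

For $D=\operatorname{diag}(1,k)$, expansion of the roots to second order shows that the following expressions have no term $v/x$:

$$
\begin{aligned}
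&\frac{M_{11}^2}4-R_{11}-\frac{M_{12}M_{21}}{1-k},\qquad\frac{M_{22}^2}{4k}-R_{22}+\frac{M_{12}M_{21}}{1-k}&&(k\ne1),\\
&\operatorname{tr}\big(M^2/4-R\big)&&(k=1).
\end{aligned}\tag{10}
$$

### 2.2 Perturbations of the Burgers pole

Until Section 2.6 we take $N=1$, omit indices, and write $s=z^2$.

**Order zero in $z$.** Put $z=0$ and suppose $b\ne0$. The nonzero balances $w=m/x$ satisfy $bm^2-2am+2=0$, and the two roots are distinct by Lemma 2. For the wave (7) we get $2aw_1-1=3bmw_1$, so $w_1\ne0$. Condition (9) gives $am(2aw_1-1)=6bmw_1$. Hence $am=2$ for both roots, which is impossible. So $b=0$, and we normalize $a=1$.

If $c=0$, the same argument applies to the reduction $w=0$ and gives $e=0$. Thus $e\ne0$ implies $c\ne0$.

**Order one.** Linearize the $z$-equation at $z=0$, $w=1/(x+vt)+v/2$. Lemma 3 shows that $2\gamma\in\mathbb Z$, that the monodromy is $e^{2\pi i\gamma}$, and that $r=\gamma(1+k\gamma)$.

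Now take $w=\phi_x/\phi$, where $\phi_t=\phi_{xx}$ and $\phi$ is close to $x$. With $z=\phi^\gamma y$, the linearized equation becomes

$$
y_t=k(y_{xx}+Qw_xy),\qquad kQ=q-\gamma(1-k),\tag{11}
$$

and its solutions are single-valued. The stationary solutions for $\phi=x$ show that $Q=l(l+1)$ with an integer $l\ge0$.

Suppose $l\ge1$. The equation $y''=(Q/x^2+\lambda)y$ has the solution

$$
y_\lambda=x^{-l}\sum_j\alpha_jx^{2j},\qquad\alpha_0=1,\qquad2j(2j-2l-1)\alpha_j=\lambda\alpha_{j-1}.
$$

We take $\lambda=-1$, so that $\alpha_j>0$ for $j\le l$. Put $\phi=x+\varepsilon e^{\nu t}\cosh(\sqrt\nu x)$ and perturb the solution $e^{k\lambda t}y_\lambda$ of (11). With $\tilde\lambda=\lambda+\nu/k$ and $Y=y_\lambda y_{\tilde\lambda}$, condition (6) gives

$$
\operatorname{Res}\Big[\Big(\frac2{x^3}+\frac{\nu^2x}4+\frac{\nu^3x^3}{36}+O(\nu^4)\Big)Y\Big]=0.
$$

The Wronskian $W=y_\lambda'y_{\tilde\lambda}-y_\lambda y_{\tilde\lambda}'$ satisfies

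$$
W'=(\lambda-\tilde\lambda)Y,\qquad(y_\lambda'y_{\tilde\lambda}')'=\Big(\frac Q{x^2}+\frac{\lambda+\tilde\lambda}2\Big)Y'-\frac{\lambda-\tilde\lambda}2W.
$$

Taking residues, we find $\operatorname{Res}(2Y/x^3)=-\nu^2\operatorname{Res}(xY)/(2Qk^2)$. Therefore

$$
\Big(\frac14-\frac1{2Qk^2}\Big)\operatorname{Res}(xY)+\frac\nu{36}\operatorname{Res}(x^3Y)=O(\nu^2).
$$

At $\nu=0$ the first residue is positive, and so is the second if $l\ge2$. Hence $Qk^2=2$ and $l=1$. Altogether,

$$
2\gamma\in\mathbb Z,\qquad r=\gamma(1+k\gamma),\qquad q=\gamma(1-k)+2k\kappa,\tag{12}
$$

where either $\kappa=0$, or $\kappa=1$ and $k=\pm1$.

The balances $w=m/x$, $z=z_0/x$ with $s_0=z_0^2\ne0$ are now given by

$$
(dm-2c)s_0=2m(m-1),\qquad G(m)+es_0=0,\tag{13}
$$

where

$$
G(m)=rm^2+(2k\gamma-q)m+2k=k(1+\gamma m)(2+\gamma m)+\gamma m(m-1)-2k\kappa m.
$$

If $e\ne0$, they are finite in number, because $m$ is a root of

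$$
B(m)=(dm-2c)G(m)+2em(m-1),\qquad B(0)=-4kc\ne0.\tag{14}
$$

**Order two.** On the background $w=1/x$, the linearized $z$-equation has the solutions $x^{\gamma-\kappa}(1-\kappa\mu_jx)e^{\mu_jx+k\mu_j^2t}$. The product of two of them forces the next correction to $w$ through the terms $cs_x+ds/x$. The adjoint operator $\partial_x^2-(2/x)\partial_x$ has the eigenfunction $(1+\mu x)e^{-\mu x}$, with eigenvalue $\mu^2$. Put $n=2(\kappa-\gamma)$ and let $[x^n]$ denote a Taylor coefficient. By (6),

$$
[x^n]\;e^{(\mu_1+\mu_2-\mu)x}(1-\kappa\mu_1x)(1-\kappa\mu_2x)(d+d\mu x+c\mu^2x^2)=0\tag{15}
$$

whenever $\mu^2=k(\mu_1^2+\mu_2^2)$.

Take $\mu_1+\mu_2=1$ and let $\mu\to0$, so that $\mu_1\mu_2\to1/2$. We obtain $dp_n=0$ and, if $d=0$, also $p_{n-2}=0$. Here $p_j=0$ for $j<0$, and for $j\geq 0$

$$
p_j=\frac1{j!}\quad(\kappa=0),\qquad p_j=\frac{(j-1)(j-2)}{2\,j!}\quad(\kappa=1).
$$

If $\kappa=0$ and $n\ge0$, then $d=0$ and $n\le1$. The value $n=0$ gives $\gamma=q=r=0$, contrary to (3).

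Let $\kappa=1$. If $n=0$, then $d=0$. If $n\ge3$, then $d=0$ and $n\in\{3,4\}$. For $n=3$ the left side of (15) is $-c\mu^3\not\equiv0$. For $n=4$ it is $c\mu^2(\mu^2-\mu_1^2-\mu_2^2)/2$, so $k=1$.

If $\kappa=1$ and $n=2$, then (15) gives $2c=d(1+1/k)$, so $2c\ne d$. Here $G=2k(1-m)$, and (13) has no solutions with $s_0\ne0$ when $e=0$. Thus the balance $(m,z_0)=(1,0)$ is isolated for every $e$. Its Jacobian matrix $\operatorname{diag}(-2,G(1))$ is singular, contrary to Lemma 2.

The remaining possibilities are

$$
\gamma\ge\tfrac12;\qquad(\kappa,\gamma,d)=(0,-\tfrac12,0);\qquad(\kappa,\gamma,d,k)=(1,-1,0,1).\tag{16}
$$

Moreover, $d=0$ if $\kappa=\gamma=1$.

### 2.3 Conditions at the other balances

At a balance (13), write the wave (7) as

$$
w=m/x+vw_1+\cdots,\qquad s=s_0(x^{-2}+v\sigma/x+\cdots),
$$

and put $\eta=m(2w_1-1)/s_0$. The equations at order $v$ are

$$
\eta+c\sigma=d(w_1+m\sigma),\qquad1=\big(k+k\gamma m+G(m)\big)\sigma-2(k\gamma+rm)w_1.\tag{17}
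$$

The linearization at this wave has the form (8), with

$$
M=\begin{pmatrix}2w-v&2cz\\qz&-2k\gamma w-v\end{pmatrix},\qquad R_{11}=2w'+ds,\qquad R_{22}=qw'+rw^2+3es.
$$

For $k\ne1$, put $\theta=2cq/(1-k)=2c(\gamma-\kappa)$. Then (10) gives

$$
\begin{aligned}
&\eta=(d+\theta)\sigma,\qquad\gamma\eta=(\theta-3e)\sigma&&(k\ne1),\\
&(1-\gamma)\eta=(d+3e-2\kappa c)\sigma&&(k=1).
\end{aligned}\tag{18}
$$

By Lemma 3(i), $m$ and $\gamma m$ are integers unless $k=\kappa=1$. In that case the trace $(\gamma-1)m$ and the determinant $-\gamma m^2-cs_0$ of $-M_0/2$ are integers. In all cases, $(\gamma-1)m\in\mathbb Z$.

### 2.4 The case $d=0$

Normalize $c=1$. Then $s_0=m(1-m)$, and $m$ is a root of $H=G+em(1-m)$. By (16),

$$
\Pi:=\frac{H(1)}{H(0)}=\frac{G(1)}{G(0)}=\frac{(\gamma+1)(\gamma+2)}2-\kappa\notin\{0,1\}.
$$

So $H$ is nonconstant, each of its roots gives a balance, and the roots are simple by Lemma 2. Call them $m_1,m_2$, with $m_2=\infty$ if $H$ is linear. Then

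$$
(1-1/m_1)(1-1/m_2)=\Pi.\tag{19}
$$

If $\gamma>1$, the factors in (19) equal $1-(\gamma-1)/j$ for two distinct values of $j$, each a nonzero integer or $\infty$. Such a factor has modulus at most $\gamma$, and at most $(\gamma+1)/2$ unless $j=\pm1$. The pair $j=\pm1$ gives the product $\gamma(2-\gamma)$. So the product is at most $\gamma(\gamma+1)/2<\Pi$, a contradiction.

For $\gamma=\pm\frac12$ the finite roots are even integers, and for $\gamma=-1$ they lie in $\frac12\mathbb Z$. For $\gamma=1$ they are integers; when $k=\kappa=1$, this holds because the determinant in Section 2.3 equals $-m$. The solutions of (19) are as follows.

| $(\kappa,\gamma)$ | $\Pi$ | $(m_1,m_2)$ |
|---|---|---|
| $(0,-\frac12)$ | $3/8$ | $(2,4)$ |
| $(1,-1)$ | $-1$ | $(\frac12,\infty)$ |
| $(0,\frac12)$ | $15/8$ | $(-2,-4)$ |
| $(0,1)$ | $3$ | $(-1,-2)$ |
| $(1,1)$ | $2$ | $(-1,\infty)$, $(-2,-3)$ |
| $(1,\frac12)$ | $7/8$ | $(8,\infty)$, $(10,36)$, $(12,22)$, $(6,-20)$, $(4,-6)$ |

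In row 1, a factor is at least $3/4$ unless $m=2$. In row 2, only $m=1/2$ gives a negative factor. In rows 3 and 4, $\Pi$ is the largest possible product. For finite roots, rows 5 and 6 amount to $(m_1+1)(m_2+1)=2$ and $(m_1-8)(m_2-8)=56$.

Row 1 forces $e=-1/2$ and gives (4). Row 2 forces $e=0$ and gives (5). We now exclude the other rows.

The resonances are the roots of

$$
(\rho-2)\Big\{(\rho-1+2m)\big[k\rho(\rho-3-2\gamma m)+2es_0\big]-2s_0\big[G'(m)+q\rho\big]\Big\}.
$$

Two of them are $-1$ and $2$. The other two have sum $5+2(\gamma-1)m$. Their product is $-2s_0H'(m)/k$, which equals $4[(m-1)^2-\Pi m^2]$ by (19). Hence

$$
\Delta=[5+2(\gamma-1)m]^2-16[(m-1)^2-\Pi m^2]
$$

must be the square of an integer.

In row 3, $\Delta(-4)=161$. In row 4, $\Delta(-2)=73$. In row 5, $\Delta(-1)=-7$ and $\Delta(-3)=57$. In row 6, $\Delta=9+22m-m^2$ is negative at $m=36,-20,-6$, and $\Delta(12)=129$.

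Only $(8,\infty)$ survives, with $e=r=(k+2)/4$ and $k=\pm1$. The first equation (17) gives $\eta=-\sigma$, and then (18) gives $\sigma=0$ for either sign of $k$. So $w_1=1/2$, and the second equation (17) becomes $(1+k\gamma)(1+\gamma m)=0$, which is false.

### 2.5 The case $d\ne0$

Normalize $d=1$. Now $\gamma\ge1/2$ and $(\kappa,\gamma)\ne(1,1)$. We show that no such system has the Painlevé property.

**Subcase $r=0$.** Here $k\gamma=-1$, so $\kappa=0$ and $q=\gamma+1$. Consider the waves

$$
w=\Omega+W(x+2\Omega t),\qquad z=\Omega^{-1/2}Z(x+2\Omega t).
$$

As $\Omega\to\infty$, their equations tend regularly to

$$
W''+2WW'+Z^2=0,\qquad kZ''+2WZ'+qW'Z=0,
$$

so $W$ and $Z^2$ are single-valued for this system too. It has the solution $W=m/x$, $Z^2=2m(m-1)/x^3$, with $m=-15/[4\gamma(\gamma+4)]$. The exponents of the relative perturbations of this solution must be integers. They are the roots of

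$$
k\rho(\rho-2)(\rho-1+2m)(\rho-4-2\gamma m)-4m(m-1)(q\rho-q-3).
$$

Their sum is $7-15(\gamma-1)/[2\gamma(\gamma+4)]$. It equals $26/3$ for $\gamma=1/2$ and lies strictly between $6$ and $7$ for $\gamma>1$. For $\gamma=1$, their product is $-105/4$. Each case is a contradiction.

**Subcase $r\ne0$, $e\ne0$.** The polynomial (14) is cubic. Since $G(0)G(1)\ne0$, each root gives a balance, with $s_0=-G(m)/e\ne0$. The three roots are distinct by Lemma 2.

First let $k=\gamma=1$, so that $\kappa=0$. The roots of

$$
B/2=m^3+(1-2c+e)m^2+(1-2c-e)m-2c
$$

are integers. Hence $e\in\mathbb Z$, and (18) gives $\sigma=0$. Then (17) gives $s_0=4m(m+1)$. The nonzero polynomial $G+4em(m+1)$, of degree at most two, would thus have three roots.

In all other cases, (18) gives $\eta=J\sigma$ with a constant $J$ independent of the balance. Put $A=c+J$. By (17), $w_1=(A-m)\sigma$ and $\sigma\ne0$. Eliminating $1/\sigma$ between the definition of $\eta$ and the second equation (17), we find that each root of $B$ is a root of

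$$
mF(m)-JG(m)/e,\qquad F=G+(1+\gamma m)\big[k+2(1+k\gamma)(m-A)\big].
$$

This cubic has leading coefficient $3r$, so it equals $3B$. Its value at $m=0$ gives $J=6ec$, and then $F=3G+6e(m-1)$. Evaluating the last identity at $m=-1/\gamma$ and $m=0$, we obtain

$$
J=6ec,\qquad3e=1+\frac{2k\kappa}{1+\gamma},\qquad2(1+k\gamma)A=6e-3k.\tag{20}
$$

If $k\ne1$, then (18) says that $J=1+2c(\gamma-\kappa)$ and $(1-\gamma)J=1+3e$. For $\kappa=0$, these relations and (20) give both $2c(1-\gamma)=1$ and $2c(1-\gamma)=2$. For $\kappa=1$, $k=-1$, they give $\gamma J=-1$ and $(1-\gamma)J=2\gamma/(1+\gamma)$, whence $\gamma^2=-1$. Both are impossible.

If $k=1$, then (18) says that $(1-\gamma)J+2\kappa c=1+3e$. By (20), $3e\ge1$, $|J|\le|A|$, $|c|\le|A|/3$ and $|A|<1/(1+\gamma)$. So the left side has modulus less than $1$, while the right side is at least $2$.

**Subcase $r\ne0$, $e=0$.** Put $m_*=2c$. The balances (13) correspond to the roots of $G$ other than $m_*$.

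If $G(m_*)\ne0$, both roots of $G$ give balances and satisfy (19). The enumeration in Section 2.4 leaves rows 3, 4 and 6. Rows 3 and 4 require $G(-1/\gamma)=0$, whereas this value is $(1+\gamma)/\gamma$. In row 6, $G$ is $m^2/4-2$ or $3m^2/4-m+2$, and it has no rational roots. Hence $G(m_*)=0$, and in particular $m_*\ne0$.

Put $\chi=1-qm_*/k$, and suppose first that $\chi=0$. Then $G(m_*)=0$ reads $rk+2k\gamma q+q^2=0$. By (12), there are two possibilities:

- $\kappa=0$, $k=-\gamma$, $m_*=-1/(1+\gamma)$, with second root $2/(1-\gamma)$;
- $\kappa=1$, $k=-1$, $\gamma=4$, $m_*=-1/6$, with second root $-1$.

The second root gives a balance. There $\sigma\ne0$, since otherwise $\eta=w_1=0$, contrary to (17). So (18) requires $\gamma(1+\theta)=\theta$. This is impossible, because $\theta=m_*(\gamma-\kappa)$ lies in $(-1,0)$.

Finally, let $\chi\ne0$. We construct a multivalued stationary solution. With $p=w+m_*z'/z$, and using $G(m_*)=0$, the stationary equations become

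$$
w''+2ww'+z^2p=0,\qquad p'=\chi(w'+w^2/m_*)+p\,\ell(w,p),
$$

where $\ell$ is a linear form. Put

$$
\tau=w/z,\qquad U=pz/w^2,\qquad V=w'/w^2+1/m_*,
$$

and let a dot denote $z^{-1}d/dx$. Then

$$
\dot\tau=\tau^2(V-\tau U/m_*),\qquad\dot U=\chi V+\tau f_1,\qquad\dot V=-U+\tau f_2,\tag{21}
$$

where $f_1,f_2$ are polynomials in $\tau,U,V$. The origin is an isolated zero of this vector field. Indeed, any other nearby zero has $\tau\ne0$ and gives one of the finitely many balances.

The linear block $K$ in the variables $U,V$ is invertible, so there is a formal invariant curve $(U(\tau),V(\tau))=O(\tau)$. It cannot consist of zeros, so on it $\dot\tau=C\tau^j+\cdots$ with $C\ne0$ and $j\ge3$.

Write $(U,V)$ as the $n$-jet of this curve plus $\tau^nY$, with $n>j$. Then (21) gives

$$
\tau^j\,dY/d\tau=C^{-1}KY+O(\tau),
$$

with a holomorphic right-hand side. For such a system with invertible linear part, the formal power series solution is the asymptotic expansion of an actual solution in a small sector [15, Theorem 33.1]. So there is an actual invariant curve over a sector, and on it

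$$
w'=(-1/m_*+o(1))w^2,\qquad\tau'=Cw\tau^{j-1}(1+o(1)).
$$

Start at $x=1$ with $w=m_*$ and $\tau=\tau_1$ on the bisector of the sector. As $\tau_1\to0$, we have $w\to m_*/x$ and $\tau/\tau_1\to1$ uniformly along the unit circle, so $\tau$ stays in the sector. After one turn, $\tau$ changes by $2\pi i\,m_*C\tau_1^{j-1}(1+o(1))$. This is nonzero and $o(\tau_1)$. Thus $\tau^2=w^2/z^2$ is multivalued, contrary to (A).

### 2.6 Any number of components

Let $N\ge2$. Each reduction to a pair $(w,z_j)$ satisfies (3) and (A), so after rescaling it is (4) or (5). It remains to find $e_{ij}$ for $i\ne j$.

In the pair $(w,z_j)$, take the balance $(m,s_0)=(2,-2)$ for type (4), or $(\frac12,\frac14)$ for type (5). At these balances, each equation (17) is equivalent to $\eta=-\sigma$. We may therefore choose a wave with $\sigma\ne0$.

Linearize the $z_i$-equation at this wave. It has the form (8), with

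$$
M=-2k_i\gamma_iw-v,\qquad R=q_iw'+r_iw^2+e_{ij}z_j^2.
$$

By (12), condition (9) becomes $-\gamma_i\eta=e_{ij}\sigma$. Hence $e_{ij}=\gamma_i$.

Suppose that $(w,z_j)$ is of type (5). Lemma 3(i) gives $\gamma_i/2\in\frac12\mathbb Z$, so $(w,z_i)$ is also of type (5), and $e_{ij}=-1$. The stationary linearized $z_i$-equation then has the solutions $x^{\pm\sqrt5/2}$, whose monodromy is not $\pm1$.

So all pairs are of type (4), and all $e_{ij}$ equal $-1/2$. This proves (A)⇒(B).

## 3 Truncation technique

We linearize (4) by the truncated expansions

$$
w=\frac{\phi_x}\phi,\qquad z_i^2=\frac{y_i^2}\phi.\tag{22}
$$

This is the substitution of [2–4], which also works for unequal $k_i$.

Every solution holomorphic in a bidisc $X\times T$ has this form. Indeed, the first equation (4) says that the form

$$
w\,dx+\Big(w_x+w^2+\sum_jz_j^2\Big)dt
$$

is closed. Write it as $d\log\phi$ and put $y_i=z_i\sqrt\phi$. Then (4) gives

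$$
y_{i,t}=k_iy_{i,xx},\qquad\phi_t=\phi_{xx}+\sum_jy_j^2.\tag{23}
$$

Next we use an observation going back to Kovalevskaya. Let $f$ be a holomorphic solution of $f_t=kf_{xx}+g$ in $X\times T$, where $k\ne0$ and $g$ is holomorphic in $\mathbb C\times T$. Let $\mathcal I$ denote integration in $x$ from $x_0\in X$, and consider

$$
\sum_{n\ge0}\big(k^{-1}\mathcal I^2\partial_t\big)^nf_0,\qquad f_0=f(x_0,t)+(x-x_0)f_x(x_0,t)-k^{-1}\mathcal I^2g.
$$

By Cauchy's estimates, on each compact subset of $\mathbb C\times T$ the $n$th term is $O\big(C^nn!/(2n)!\big)$. So the series converges in $\mathbb C\times T$ to a solution with the same Cauchy data as $f$. By uniqueness, it extends $f$.

Apply this first to each $y_i$ and then to $\phi$. All these functions extend holomorphically to $\mathbb C\times T$, and (22) gives (C) for the system (4). For (5), the functions $w\pm z$ solve $u_t=u_{xx}+2uu_x$, which is the case $z=0$ of (4). This proves (B)⇒(C) and completes the proof of the theorem. ∎

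The representation (22) also accounts for the four branches listed in [4]. Let $N=1$ and $y\not\equiv0$. Suppose that $\phi$ and $y$ vanish to orders $m\ge1$ and $n\ge0$ along a non-characteristic curve. Uniqueness for the Cauchy problem gives $n\le1$. If $m\ge2$, then (23) gives $m-2=2n$. So $(m,n)$ is $(1,0)$, $(1,1)$, $(2,0)$ or $(4,1)$.

## 4 Conclusion

Within the class (2), (3), single-valuedness of $w$ and $z_i^2$ determines all nonlinear coefficients, up to scaling, from the diffusion coefficients, with the one extra system (5). It also implies linearizability and global meromorphy in $x$. The latter is the strong form of the Painlevé property that Domrin [16] established for soliton equations of parabolic type. The result of [4] is thus strengthened from a formal test to a statement about all solutions, extended to any number of components, and given a converse.

The theorem does not cover systems with a vanishing diffusion coefficient, or those whose reduction $z=0$ is the linear heat equation. In the second case there is no Burgers pole to perturb, so Section 2.2 would have to be replaced.

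## References

1. Foursov M.V., On integrable coupled Burgers-type equations, *Phys. Lett. A* **272** (2000), 57–64.
2. Tsuchida T., Wolf T., Classification of polynomial integrable systems of mixed scalar and vector evolution equations. I, *J. Phys. A* **38** (2005), 7691–7733.
3. Sergyeyev A., Infinitely many local higher symmetries without recursion operator or master symmetry: integrability of the Foursov–Burgers system revisited, arXiv:0804.2020.
4. Sakovich S., Singularity analysis and integrability of a Burgers-type system of Foursov, *SIGMA* **7** (2011), 002.
5. Weiss J., Tabor M., Carnevale G., The Painlevé property for partial differential equations, *J. Math. Phys.* **24** (1983), 522–526.
6. Svinolupov S.I., On the analogues of the Burgers equation, *Phys. Lett. A* **135** (1989), 32–36.
7. Sanders J.A., Wang J.P., On the integrability of systems of second order evolution equations with two components, *J. Differential Equations* **203** (2004), 1–27.
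8. Mikhailov A.V., Novikov V., Wang J.P., Global results on the classification of two-component integrable evolutionary systems, arXiv:2606.25802.
9. Ward R.S., The Painlevé property for the self-dual gauge-field equations, *Phys. Lett. A* **102** (1984), 279–282.
10. Conte R., Fordy A.P., Pickering A., A perturbative Painlevé approach to nonlinear differential equations, *Phys. D* **69** (1993), 33–58.
11. Duistermaat J.J., Grünbaum F.A., Differential equations in the spectral parameter, *Comm. Math. Phys.* **103** (1986), 177–240.
12. Goncharenko V.M., Veselov A.P., Monodromy of the matrix Schrödinger equations and Darboux transformations, *J. Phys. A* **31** (1998), 5315–5326.
13. Balser W., Jurkat W.B., Lutz D.A., A general theory of invariants for meromorphic differential equations, I, II, *Funkcial. Ekvac.* **22** (1979), 197–221, 257–283.
14. Cotti G., Dubrovin B., Guzzetti D., Isomonodromy deformations at an irregular singularity with coalescing eigenvalues, arXiv:1706.04808.
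15. Wasow W., *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, New York, 1965.
16. Domrin A.V., Meromorphic extension of solutions of soliton equations, *Izv. Math.* **74** (2010), 461–480.
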